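\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{exam}[theo]{Example}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Db}{{\mathbb D}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\FBL}{{\rm FBL}}
\newcommand{\FBLC}{{\rm FBL}_{\mathbb C}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Isometries of free complex Banach lattices]
      {On the isometry problem for free complex Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free complex Banach lattice over $E$, taken up to lattice isometry,
does not determine the real Banach space underlying $E$, even up to
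isomorphism. There are continuum many separable complex Banach spaces,
pairwise nonisomorphic as real spaces, whose free complex Banach lattices
are all lattice isometric.
\end{abstract}

\maketitle

\section{Free Banach lattices}

Let $E$ be a complex Banach space. A function $g: E^* \to \Rb$ is
{\it positively homogeneous} if $g(\mu x) = \mu g(x)$ for all $\mu \geq 0$.
For such a function put
\begin{equation}\label{norm}
\|g\| = \sup\Big\{\sum_{i=1}^m |g(x_i)| : x_1, \ldots, x_m \in E^*,\
\sup_{\|e\| \leq 1} \sum_{i=1}^m |\langle e, x_i\rangle| \leq 1\Big\}.
\end{equation}
The functions of finite norm form a real Banach lattice $H[E]$ under the
pointwise operations. Each $e \in E$ gives an element
$x \mapsto \re\langle e,x\rangle$ of $H[E]$, of norm $\|e\|$. Let $L[E]$ be
the closed vector sublattice these elements generate. The {\it free complex
Banach lattice} over $E$, denoted $\FBLC[E]$, is the complexification of
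$L[E]$. It contains $E$ isometrically, as the functions
$\langle e,\cdot\rangle$, and it owes its name to a universal property.

\begin{prop}\label{universal}
(\cite[Section 3]{HT}) Every bounded linear map from $E$ into a complex
Banach lattice $X$ has a unique extension to a lattice homomorphism from
$\FBLC[E]$ into $X$. The extension has the same norm as the original map.
\end{prop}

The symbol $\cong$ will mean that two Banach lattices are lattice isometric,
and $\approx$ that two Banach spaces are isomorphic. If $L[E] \cong L[F]$
then $\FBLC[E] \cong \FBLC[F]$.

Free Banach lattices over sets were introduced by de Pagter and Wickstead
\cite{PW}. The free Banach lattice $\FBL[E]$ over a real Banach space is due
to Avil\'es, Rodr\'{\i}guez, and Tradacete \cite{ART}, and the complex version
to de Hevia and Tradacete \cite{HT}. A basic problem in the subject is
whether a space can be recovered from its free lattice; see
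\cite[Section 10]{OTTT}, \cite[Section 4]{HT}, and \cite[Section 6]{LT}.
Those papers show that every lattice homomorphism between free lattices is
composition with a positively homogeneous map between the dual spaces. So the
issue is how far from linear such a map can be.

For lattice isometries there are strong positive results. Oikhberg, Taylor,
Tradacete, and Troitsky \cite{OTTT} proved that real spaces with smooth duals
and lattice isometric free lattices are isometric. (They also showed that the
free $\infty$-convex lattice, in which (\ref{norm}) is replaced by the sup
norm on the dual ball, has no such rigidity.) With complex scalars one has to
allow for conjugation. De Hevia and Tradacete \cite[Section 4]{HT} observed
that $\FBLC[E] \cong \FBLC[\overline{E}]$, although by a theorem of Bourgain
\cite{B2} the conjugate space $\overline{E}$ need not be isomorphic to $E$.
They then proved a partial converse: if $E^*$ and $F^*$ are smooth and
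$\FBLC[E] \cong \FBLC[F]$, then $E$ is isometric to $F$ or to $\overline{F}$.

Now $E$ and $\overline{E}$ are the same real Banach space. Thus what remains
of the isometry problem for complex scalars is the question whether, with no
smoothness assumption, $\FBLC[E] \cong \FBLC[F]$ forces $E$ and $F$ to be
isometric, or at least isomorphic, as real spaces. I know of no earlier
answer to either form of the question. Both answers are negative. We will see
that if $Z$ is the $\ell^1$ sum of countably many copies of $L^1/H^1_0$ and
$G$ is any $\ell^1$ sum of a sequence of finite dimensional spaces, then
$Z \oplus G$ can be renormed so that its free complex Banach lattice is
lattice isometric to that of $Z$. The isometry problem for real scalars is
not settled here.

\section{Hardy spaces}

Let $\Db$ be the open unit disc, let $\Tb$ be the unit circle with normalized
Lebesgue measure, and let $\Sc$ be the closed unit ball of $H^\infty$.
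Convergence of holomorphic functions will always mean uniform convergence on
compact subsets of $\Db$. In this topology $\Sc$ and the closed unit ball of
$H^1$ are compact and metrizable. Unimodular constants count as Blaschke
products of degree zero. For background see \cite{G}.

Fix an integer $k \geq 0$ and let $J = \Cb[z]/(z^{k+1})$. The {\it jet}
$jf \in J$ of a function $f$ holomorphic near $0$ is its Taylor polynomial of
degree $k$. We make $J$ a unital Banach algebra with the quotient norm
$$\|a\| = \inf\{\|h\|_\infty : h \in H^\infty,\ jh = a\}.$$
The aim of this section is to change the jet of an $H^1$ function in a
prescribed way, continuously and reversibly, without changing its modulus on
$\Tb$.

The tool for doing this is Schur's algorithm. If $P$ is regarded as a
polynomial of degree at most $d$, its {\it reversal} is
$P^*(z) = z^d\,\overline{P(1/\bar{z})}$. In the next statement $d = k$.

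\begin{prop}\label{schur}
(\cite{Sc}; see also \cite[Section 1.3]{Si} and \cite[Chapter IV]{G})

(a) The norm of $a \in J$ equals the operator norm of multiplication by $a$
on $J$, when $J$ is given the $\ell^2$ norm of the coefficients.

(b) If $\|a\| = 1$ then exactly one function in $\Sc$ has jet $a$. The
functions which arise in this way are precisely the Blaschke products of
degree at most $k$.

(c) For $\|a\| < 1$ there are polynomials $A_a$ and $B_a$ of degree at most
$k$, depending smoothly on $a$, such that $B_a(0) = 1$,
$|A_a^*| < |B_a|$ on $\overline{\Db}$, and
$$t \mapsto h_{a,t} = \frac{A_a + zB_a^*t}{B_a + zA_a^*t}$$
is a bijection from $\Sc$ onto $\{h \in \Sc: jh = a\}$. The function
$h_{a,t}$ is a finite Blaschke product if and only if $t$ is. If
$|\lambda| = 1$ then $A_{\lambda a} = \lambda A_a$ and $B_{\lambda a} = B_a$.
\end{prop}

We call $t$ the {\it tail} of $h_{a,t}$. The obvious plan is to take the
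Blaschke factor of $f \in H^1$ and change its jet while keeping its tail.
This is not continuous in $f$, because zeros can escape to the boundary
(Example \ref{naive}). Instead we will operate only on the zeros in a smaller
disc, whose radius $r$ depends on $f$. Passing between that disc and $\Db$
introduces an error, which is measured by the zero-free function
$$D_{a,t,r}(z) = \frac{\Omega_{a,t}(r^2z)}{\Omega_{a,t}(z)},
\qquad\mbox{where}\quad \Omega_{a,t} = B_a + zA_a^*t.$$
The first lemma says how close to $1$ the radius must be for this error to be
harmless.

\begin{lemma}\label{sigma}
There is a continuous, strictly decreasing function
$\sigma: [0,1] \to [0,\frac{1}{4}]$ with $\sigma(1) = 0$ and the following
property. Suppose $0 \leq s < 1$, $r = 1 - \sigma(s)$, and $t \in \Sc$, and
write $D_a = D_{a,t,r}$. Then whenever $\|a\|, \|a'\| \leq s$ we have
$$\sup_{|z| \leq 1/2} |D_a(z) - 1| \leq 1 - s, \qquad
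\|jD_a - 1\| \leq \tfrac{1}{4}, \qquad
\|jD_a - jD_{a'}\| \leq \tfrac{1}{4}\|a - a'\|.$$
\end{lemma}

\begin{proof}
Fix $s < 1$, and for the moment let $r \in (0,1)$ be arbitrary. By
Proposition \ref{schur} (c) and compactness, the functions $\Omega_{a,t}$ and
$1/\Omega_{a,t}$, together with their first derivatives in the real
coordinates of $a$, are bounded on $\Db$, uniformly for $t \in \Sc$ and
$\|a\| \leq s$. Cauchy's estimates then show that
$$D_{a,t,r}(z) - 1 =
\frac{\Omega_{a,t}(r^2z) - \Omega_{a,t}(z)}{\Omega_{a,t}(z)}$$
and its first derivatives in $a$ are $O(1-r)$ for $|z| \leq \frac{1}{2}$,
with the same uniformity. Hence so are their jets. As the ball
$\{\|a\| \leq s\}$ is convex, there is a least constant $C(s) \geq 1$ such
that, on this ball, the quantities
$\sup_{|z| \leq 1/2}|D_{a,t,r}(z) - 1|$ and $\|jD_{a,t,r} - 1\|$ and the
Lipschitz constant of $a \mapsto jD_{a,t,r}$ are at most $C(s)(1-r)$ for all
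$t$ and $r$. The function $C$ is nondecreasing, so
$$\sigma(s) = \int_s^1 \frac{dx}{4C(x)}$$
satisfies $C(s)\sigma(s) \leq (1-s)/4$. This function has all of the stated
properties.
\end{proof}

Given a nonzero $f \in H^1$ and $0 < r < 1$, let $b_{f,r}$ be a finite
Blaschke product whose zeros are the points $w/r$, where $w$ ranges over the
zeros of $f$ in $r\Db$. Zeros are always counted with multiplicity. This
determines $b_{f,r}$ up to a unimodular constant, so the number
$$s_f(r) = \|jb_{f,r}\| \in [0,1]$$
is well-defined. By Proposition \ref{schur} (b), it is less than $1$ if and
only if $f$ has more than $k$ zeros in $r\Db$.

\begin{lemma}\label{window}
The function $s_f$ is nonincreasing. If $f_m \to f \neq 0$ and
$r_m \to r \in (0,1)$, then every cluster point of $(b_{f_m,r_m})$ is a
unimodular multiple of $b_{f,r}$. In particular, $s_f$ is continuous.
\end{lemma}

\begin{proof}
Multiplication by $b_{f,r}$ is an isometry from $H^2$ onto the space of
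functions in $H^2$ which vanish at the zeros of $b_{f,r}$. So Proposition
\ref{schur} (a) gives
$$s_f(r)^2 = \sup_g \frac{\sum_{n \leq k} |g_n|^2r^{2n}}
{\sum_{n \geq 0} |g_n|^2r^{2n}},$$
where $g = \sum g_nz^n$ ranges over the nonzero functions with
$g(rz) \in H^2$ which vanish at the zeros of $f$ in $r\Db$. If $r$ is
decreased then $g$ remains admissible. Moreover the quotient does not
decrease, since
$\sum_{n \leq k}|g_n|^2r^{2(n-k)}$ is nonincreasing in $r$ and
$\sum_{n > k}|g_n|^2r^{2(n-k)}$ is nondecreasing. This proves the first
assertion.

For the second, choose $r' \in (r,1)$ so that $f$ has no zeros with
$r < |w| \leq r'$. By Hurwitz's theorem the zeros of $f_m$ in $r'\Db$ converge
to the zeros of $f$ in $r\overline{\Db}$. Those which converge to points of
$r\Db$ contribute factors to $b_{f_m,r_m}$ which, suitably normalized,
converge to the factors of $b_{f,r}$. Each of the finitely many others
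contributes either nothing or a factor whose zero approaches $\Tb$, and such
factors can only cluster at unimodular constants.
\end{proof}

We can now choose the radius. Suppose $f \neq 0$ has more than $k$ zeros. The
function $r \mapsto 1 - r - \sigma(s_f(r))$ is continuous and strictly
decreasing on $(0,1)$. It is positive for $r < \frac{3}{4}$, and it is
negative near $1$ because there $s_f(r)$ is bounded away from $1$. Let
$\rho(f)$ be its unique zero and put $b_f = b_{f,\rho(f)}$. If instead $f$ has
at most $k$ zeros, put $\rho(f) = 1$ and let $b_f$ be a Blaschke product with
the same zeros as $f$. In either case set $s(f) = \|jb_f\|$. Then
\begin{equation}\label{balance}
1 - \rho(f) = \sigma(s(f)),
\end{equation}
and $s(f) = 1$ if and only if $f$ has at most $k$ zeros.

Write $\rho = \rho(f)$, $s = s(f)$, and $c = jb_f$. To each $a \in J$ with
$\|a\| = s$ we attach two finite Blaschke products $b_a$ and $\beta_a$ and a
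zero-free function $D_a$. If $s = 1$, let $b_a = \beta_a$ be the unique
function in $\Sc$ with jet $a$, and let $D_a = 1$. If $s < 1$, let $t$ be the
tail of $b_f$ and put $b_a = h_{a,t}$ and $D_a = D_{a,t,\rho}$. To define
$\beta_a$ in this case, write $t = Q/Q^*$ where $Q$ is a polynomial, of degree
$d$ say, with all of its zeros in $\Db$. The polynomial
$$P_a = A_aQ^* + zB_a^*Q$$
has degree $n = d + k + 1$. Its reversal is $P_a^* = Q^*\Omega_{a,t}$, which
has no zeros in $\overline{\Db}$, and $b_a = P_a/P_a^*$. Factoring $P_a$ shows
that
$$\beta_a(z) = \frac{\rho^nP_a(z/\rho)}{P_a^*(\rho z)}$$
is a Blaschke product whose zeros are $\rho$ times the zeros of $b_a$.

In both cases $b_c = b_f$, and the zeros of $\beta_c$ are exactly the zeros of
$f$ in $\rho\Db$. Therefore
$$f_a = f\beta_a/\beta_c$$
belongs to $H^1$ and satisfies $|f_a| = |f|$ almost everywhere on $\Tb$. Also
\begin{equation}\label{formula}
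f_a(\rho z) = \frac{f(\rho z)D_c(z)}{b_c(z)}\cdot\frac{b_a(z)}{D_a(z)}
\qquad (z \in \Db).
\end{equation}
This is trivial when $s = 1$, and when $s < 1$ it follows from the identity
$$\beta_a(\rho z) = \rho^n\,\frac{Q^*(z)}{Q^*(\rho^2z)}\cdot
\frac{b_a(z)}{D_a(z)}.$$

Define the {\it leaf} through $f$ to be the set
$\Lc(f) = \{f_a: \|a\| = s(f)\}$. It contains $f = f_c$. It does not depend on
the unimodular constant in $b_f$, because
$h_{\lambda a,\lambda t} = \lambda h_{a,t}$ and
$\Omega_{\lambda a,\lambda t} = \Omega_{a,t}$, so that changing the constant
merely relabels the functions $f_a$. Evidently $\Lc(\mu f) = \mu\Lc(f)$ for
$\mu > 0$.

\begin{lemma}\label{leaves}
Let $f \in H^1$ be nonzero.

(a) If $g \in \Lc(f)$ then $\Lc(g) = \Lc(f)$.

(b) If $jf = 0$ then $\Lc(f) = \{f\}$. If $jf \neq 0$ then every element of
$\Lc(f)$ has nonzero jet, and for each nonzero $v \in J$ there is exactly one
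element of $\Lc(f)$ whose jet is a positive multiple of $v$.

(c) If $f_m \to f$, $g_m \in \Lc(f_m)$, and $g_m \to g$, then $g \in \Lc(f)$.
\end{lemma}

\begin{proof}
(a) Let $g = f_a$. The zeros of $g$ in $\rho\Db$ are those of $\beta_a$. If
$s = 1$ this means that $g$ has at most $k$ zeros and we can take $b_g = b_a$.
If $s < 1$ it means that we can take $b_{g,\rho} = b_a$. Then
$s_g(\rho) = \|a\| = s$, so $\rho$ solves the equation which defines
$\rho(g)$. Thus again $b_g = b_a$, and this function has the same tail as
$b_f$. In both cases $g$ gives rise to the same functions $\beta_{a'}$ as $f$
does, and $g_{a'} = g\beta_{a'}/\beta_a = f_{a'}$ for all $a'$.

(b) The first factor on the right side of (\ref{formula}) is holomorphic and
zero-free on $\Db$, so its jet $u$ is invertible in $J$. The jet of
$f_a(\rho z)$ is $ua(jD_a)^{-1}$. Hence $jf_a = 0$ if and only if $s = 0$, in
which case $a = c = 0$ and the leaf is $\{f\}$.

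Suppose $s > 0$. Multiplication by $u$ and the substitution
$z \mapsto \rho z$ are linear bijections of $J$ which do not depend on $a$. So
it is enough to show that for each unit vector $v \in J$ there is exactly one
$a$ of norm $s$ for which $a(jD_a)^{-1}$ is a positive multiple of $v$. This
condition says that $a$ is a fixed point of the map
$$a \mapsto s\,\frac{v\cdot jD_a}{\|v\cdot jD_a\|}$$
from the sphere of radius $s$ to itself. If $s = 1$ the map is constant. If
$s < 1$ then Lemma \ref{sigma} applies, by (\ref{balance}), and gives
$\|v\cdot jD_a\| \geq \frac{3}{4}$. Using the inequality
$\big\|\frac{x}{\|x\|} - \frac{y}{\|y\|}\big\| \leq \frac{2\|x-y\|}{\|x\|}$,
we find that the map has Lipschitz constant at most
$2\cdot\frac{4}{3}\cdot\frac{1}{4} < 1$. So it has a unique fixed point.

(c) Write $g_m = (f_m)_{a_m}$, $\rho_m = \rho(f_m)$, and $s_m = s(f_m)$. Let
$b_m = b_{f_m}$, and let $b_m'$ be the Blaschke product $b_{a_m}$ constructed
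from $f_m$. After passing to a subsequence we may assume that
$$\rho_m \to \tilde\rho, \qquad s_m \to \tilde{s}, \qquad a_m \to a,
\qquad b_m \to b, \qquad b_m' \to b'.$$
Then $1 - \tilde\rho = \sigma(\tilde{s})$, $jb' = a$, and
$\|jb\| = \|a\| = \tilde{s}$.

Suppose first that $\tilde{s} < 1$, so that
$\frac{3}{4} \leq \tilde\rho < 1$. By Lemma \ref{window} we can take
$b_{f,\tilde\rho} = b$. Thus $s_f(\tilde\rho) = \tilde{s} < 1$, and it follows
that $\rho(f) = \tilde\rho$ and that we can take $b_f = b$. Pass to a further
subsequence along which the tails of the $b_m$ converge to some $t \in \Sc$.
By Proposition \ref{schur} (c), $b = h_{c,t}$ with $c = jb$, and
$b' = h_{a,t}$. So each of the functions which appears on the right side of
(\ref{formula}) for $g_m$ converges to the corresponding function for $f_a$.
Hence $g$ and $f_a$ agree on a nonempty open set, and $g = f_a$.

Now suppose $\tilde{s} = 1$, so that $\tilde\rho = 1$. By Proposition
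\ref{schur} (b), $b$ and $b'$ are Blaschke products of degree at most $k$. The
functions $f_m(\rho_mz)$ and $b_m(z)$ have the same zeros in $\Db$, so by
Hurwitz's theorem their limits $f$ and $b$ also have the same zeros. Thus
$s(f) = 1$ and we can take $b_f = b$, and then $b_a = b'$. By the first
estimate in Lemma \ref{sigma}, the two functions $D$ in (\ref{formula}) for
$g_m$ are within $1 - s_m$ of $1$ when $|z| \leq \frac{1}{2}$. (This is also
true if $s_m = 1$.) Taking limits at the points of that disc where $b \neq 0$,
we get $g = fb'/b = f_a$.
\end{proof}

So away from the functions with zero jet, $H^1$ is partitioned into leaves,
each of which is a copy of the sphere of directions in $J$ and consists of
functions with a common modulus. We can therefore lift linear maps from $J$ to
$H^1$ one leaf at a time.

\begin{theo}\label{lift}
Let $R: J \to J$ be an invertible linear map. Then there is a positively
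homogeneous bijection $T: H^1 \to H^1$ such that

(i) $|Tf| = |f|$ almost everywhere on $\Tb$, for every $f$;

(ii) $j(Tf)$ is a positive multiple of $R(jf)$, for every $f$;

(iii) $T$ and $T^{-1}$ are continuous on bounded subsets of $H^1$, for uniform
convergence on compact subsets of $\Db$.
\end{theo}

\begin{proof}
If $jf = 0$ let $Tf = f$. Otherwise let $Tf$ be the unique element of $\Lc(f)$
whose jet is a positive multiple of $R(jf)$. Then $T$ is positively
homogeneous and satisfies (i) and (ii). By parts (a) and (b) of Lemma
\ref{leaves}, the map constructed in the same way from $R^{-1}$ is inverse to
$T$.

Let $(f_m)$ be a bounded sequence in $H^1$ which converges to $f$. By (i) the
sequence $(Tf_m)$ is bounded, so to prove that $T$ is continuous it suffices
to show that $g = Tf$ whenever a subsequence of $(Tf_m)$ converges to $g$.
Pass to such a subsequence. If $f \neq 0$ then $g \in \Lc(f)$ by Lemma
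\ref{leaves} (c). When $jf = 0$ this gives $g = f = Tf$. When $jf \neq 0$ it
gives $jg \neq 0$, and then
$$\frac{jg}{\|jg\|} = \lim \frac{R(jf_m)}{\|R(jf_m)\|} =
\frac{R(jf)}{\|R(jf)\|},$$
so again $g = Tf$. Thus $T$, and likewise $T^{-1}$, is continuous at every
nonzero point of any bounded set. Finally, let $f = 0$. If $g$ were nonzero
then what we have just proved would yield
$f_m = T^{-1}(Tf_m) \to T^{-1}g \neq 0$. So $g = 0 = Tf$. The same argument
applies to $T^{-1}$.
\end{proof}

The variable radius cannot be dispensed with, even when $k = 0$.

\begin{exam}\label{naive}
Take $k = 0$ and $R = -1$, and suppose we had used all of the zeros of every
function. The function $f = (1+z)/2$ has no zeros in $\Db$, so it would be
sent to $-f$. Write $f = h_{1/2,t}$; then $t \neq 0$. By Carath\'eodory's
theorem there are finite Blaschke products $t_m \to t$, and the Blaschke
products $h_{1/2,t_m}$ converge to $f$. They would be sent to $h_{-1/2,t_m}$.
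But these converge to $h_{-1/2,t}$, which is different from
$h_{-1/2,-t} = -f$.
\end{exam}

\section{Quotients of $L^1/H^1_0$}

Let $K = L^1/H^1_0$, so that $K^* = H^\infty$ under the pairing
$\int_\Tb \phi f$. For $n \geq 0$ the class of $\bar{z}^n$ acts as the $n$th
Taylor coefficient. These classes span a dense subspace $\Pc$ of $K$. Each
element of $\Pc$ also acts on $H^1$, and it is continuous there for uniform
convergence on compact sets.

Property (i) of Theorem \ref{lift} will ensure that composition with $T$
preserves the norm (\ref{norm}). That it preserves the sublattice generated by
the linear functionals is a separate matter; see \cite{LT} for the various
lattices which lie between $L[E]$ and $H[E]$ in the real case. This is the
step which uses continuity on the ball of $H^1$, and not merely on the ball of
$H^\infty$. We also need the lattice form of the Stone-Weierstrass theorem: if
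$\Vc$ is a lattice of continuous real functions on a compact space, then any
continuous function which agrees at each pair of points with some member of
$\Vc$ lies in the uniform closure of $\Vc$.

\begin{theo}\label{quotient}
Let $N$ be any finite dimensional subspace of $\Pc$. Then
$$\FBLC[K/N] \cong \FBLC[K].$$
\end{theo}

\begin{proof}
Let $d = \dim N$ and let $N'$ be the span of the first $d$ Taylor coefficient
functionals. Multiplication by $z^d$ is a weak* continuous isometry from
$H^\infty$ onto $z^dH^\infty = (K/N')^*$, so $K/N'$ is isometric to $K$. It is
therefore enough to prove that $L[K/N'] \cong L[K/N]$.

Choose $k$ so large that the functionals in $N$ and $N'$ factor through the
jet map $j$. Their annihilators in $H^1$ then have the form
$$X = \{f \in H^1: jf \in W\} \qquad\mbox{and}\qquad
X' = \{f \in H^1: jf \in W'\},$$
where $W$ and $W'$ are subspaces of $J$ of codimension $d$. Choose an
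invertible linear map $R$ with $R(W) = W'$, and let $T$ be as in Theorem
\ref{lift}. By (ii) we have $T(X) = X'$. By (i), $T$ then takes
$(K/N)^* = X \cap H^\infty$ onto $(K/N')^* = X' \cap H^\infty$. For functions
$f_1, \ldots, f_m$ in either of these dual spaces, the quantity which is
constrained in (\ref{norm}) is
\begin{equation}\label{weak}
\sup_{\|e\| \leq 1}\sum_i |\langle e,f_i\rangle| =
\sup_{|\lambda_i| = 1}\Big\|\sum_i \lambda_if_i\Big\|_\infty =
\Big\|\sum_i |f_i|\Big\|_{L^\infty(\Tb)},
\end{equation}
and $T$ preserves it. Consequently $g \mapsto g\circ T$ is a lattice isometry
from $H[K/N']$ onto $H[K/N]$.

Fix $e \in \Pc$ and define $g(f) = \re\langle e,Tf\rangle$ for $f \in X$. We
claim that the restriction of $g$ to $X \cap H^\infty$ belongs to $L[K/N]$.
The function $g$ is positively homogeneous, and by (iii) it is continuous on
the compact set $X_1 = \{f \in X: \|f\|_1 \leq 1\}$. Let $\Vc$ be the vector
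lattice of functions on $X$ generated by the real linear functionals
$\re\langle e',\cdot\rangle$ with $e' \in \Pc$. These functionals form a
vector space which separates points. So if two elements of $X$ are linearly
independent over $\Rb$, one of these functionals agrees with $g$ at both of
them. If they are dependent, they lie on a line $\Rb f_0$ with
$0 \neq f_0 \in X$. Choosing one of the functionals, $\ell$, so that
$\ell(f_0) = 1$, we get a function $g(f_0)\ell^+ + g(-f_0)\ell^- \in \Vc$
which agrees with $g$ on the whole line.

Thus for any $\epsilon > 0$ there exists $h \in \Vc$ with
$|g - h| \leq \epsilon$ on $X_1$. By homogeneity,
$|(g-h)(f)| \leq \epsilon\|f\|_1$ for all $f \in X$. Hence for any
$f_1, \ldots, f_m \in X \cap H^\infty$,
$$\sum_i |(g-h)(f_i)| \leq \epsilon\int_\Tb \sum_i |f_i| \leq
\epsilon\Big\|\sum_i |f_i|\Big\|_{L^\infty(\Tb)}.$$
By (\ref{weak}) this says that $\|g - h\| \leq \epsilon$ in $H[K/N]$. Since
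the restriction of $h$ belongs to $L[K/N]$, the claim is proved.

As $\Pc$ is dense in $K$, the functions $\re\langle e,\cdot\rangle$ with
$e \in \Pc$ generate $L[K/N']$ as a Banach lattice. So composition with $T$
takes $L[K/N']$ into $L[K/N]$. The same reasoning shows that composition with
$T^{-1}$ takes $L[K/N]$ into $L[K/N']$, and the two lattices are therefore
lattice isometric.
\end{proof}

The point of Theorem \ref{quotient} is that $N$ is arbitrary. By choosing it
appropriately we can insert any finite dimensional space into the quotient.

\begin{lemma}\label{insert}
There is an absolute constant $C$ with the following property. For every
finite dimensional complex Banach space $G$ there are a finite dimensional
subspace $N \subset \Pc$ and a $C$-complemented subspace $M \subset K$ such
that $K/N$ is $C$-isomorphic to $M \oplus_1 G$.
\end{lemma}

\begin{proof}
Find $m$ and a linear contraction $\pi: \ell^1_m \to G$ such that the image of
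the unit ball contains the ball of radius $\frac{1}{2}$. Fix distinct points
$\lambda_1, \ldots, \lambda_m \in \Tb$ and disjoint neighborhoods of them in
$\overline{\Db}$. Let $p_i(z) = ((1 + \bar\lambda_iz)/2)^n$, with $n$ so large
that $|p_i| \leq 1/(4m)$ outside the $i$th neighborhood. Then
$\sum_i |p_i| \leq 2$, so the map $V: K \to \ell^1_m$ given by
$Ve = (\langle e,p_i\rangle)_i$ has norm at most $2$.

Evaluation at $r\lambda_i$ is a unit vector in $K$ for $0 < r < 1$, and when
$r$ is close to $1$ its image under $V$ is within $\frac{1}{3}$ of the $i$th
basis vector. Approximating these evaluations by unit vectors in $\Pc$, we
obtain a linear contraction $U_0: \ell^1_m \to \Pc$ with
$\|VU_0 - I\| \leq \frac{1}{2}$. Then $U = U_0(VU_0)^{-1}$ satisfies
$\|U\| \leq 2$ and $VU = I$.

Let $M = \ker V$ and $N = U(\ker\pi)$. The projection $I - UV$ onto $M$ has
norm at most $5$. The map $e \mapsto (e - UVe, Ve)$ is an isomorphism from $K$
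onto $M \oplus_1 \ell^1_m$, of norm at most $7$ and with inverse of norm at
most $2$, and it takes $N$ onto $0 \oplus \ker\pi$. Since $\ell^1_m/\ker\pi$
is $2$-isomorphic to $G$, we can take $C = 28$.
\end{proof}

The constant in this lemma is uniform and the identifications in Theorem
\ref{quotient} are exact, so both survive the formation of $\ell^1$ sums. The
reason on the lattice side is that $\FBLC$ turns $\ell^1$ sums into
coproducts. (Coproducts of real Banach lattices are studied in \cite{MT} under
the name of free products.)

\begin{lemma}\label{sums}
If $\FBLC[E_n] \cong \FBLC[F_n]$ for all $n$, then
$\FBLC[(\bigoplus E_n)_1] \cong \FBLC[(\bigoplus F_n)_1]$.
\end{lemma}

\begin{proof}
Let $E = (\bigoplus E_n)_1$ and let $\iota_n: \FBLC[E_n] \to \FBLC[E]$ be the
contractive lattice homomorphism which extends the inclusion of $E_n$. A
linear contraction from $E$ into a complex Banach lattice $X$ is the same
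thing as a sequence of linear contractions $E_n \to X$. So by Proposition
\ref{universal}, for any sequence of contractive lattice homomorphisms
$\phi_n: \FBLC[E_n] \to X$ there is a unique contractive lattice homomorphism
$\phi: \FBLC[E] \to X$ with $\phi\iota_n = \phi_n$ for all $n$. That is,
$\FBLC[E]$ is the coproduct of the lattices $\FBLC[E_n]$ in the category of
complex Banach lattices and contractive lattice homomorphisms. The same holds
for the $F_n$. Coproducts of isomorphic families are isomorphic, and the
isomorphisms in this category are the surjective lattice isometries.
\end{proof}

\begin{theo}\label{main}
Let $Z = \ell^1(L^1/H^1_0)$ and let $(G_n)$ be any sequence of finite
dimensional complex Banach spaces. Then there is a complex Banach space $F$
such that
$$F \approx Z \oplus \Big(\bigoplus G_n\Big)_1 \qquad\mbox{and}\qquad
\FBLC[F] \cong \FBLC[Z].$$
\end{theo}

\begin{proof}
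Apply Lemma \ref{insert} to each $G_n$ to get subspaces $N_n$ and $M_n$, and
set
$$F = Z \oplus_1 \Big(\bigoplus K/N_n\Big)_1.$$
Theorem \ref{quotient} and Lemma \ref{sums} give
$\FBLC[F] \cong \FBLC[Z \oplus_1 Z]$, and $Z \oplus_1 Z$ is isometric to $Z$.

By Lemma \ref{insert} we have
$F \approx Z \oplus M \oplus (\bigoplus G_n)_1$, where
$M = (\bigoplus M_n)_1$ is complemented in $Z$. Say $Z \approx M \oplus M'$.
Pe{\l}czy\'nski's decomposition method then yields
$$Z \approx \ell^1(Z) \approx \ell^1(M) \oplus \ell^1(M') \approx
M \oplus \ell^1(M) \oplus \ell^1(M') \approx M \oplus Z,$$
so the summand $M$ can be dropped.
\end{proof}

To tell these spaces apart we use cotype. A Banach space has {\it cotype} $q$,
where $2 \leq q < \infty$, if there is a constant $C$ such that
$(\sum \|x_i\|^q)^{1/q} \leq C\,\mathbb{E}\|\sum \epsilon_ix_i\|$ for all
finite families $(x_i)$, the $\epsilon_i$ being independent random signs. This
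property is invariant under real linear isomorphisms. By Minkowski's
inequality, an $\ell^1$ sum of spaces which have cotype $q$ with a common
constant again has cotype $q$. Bourgain \cite{B1} proved that $L^1/H^1_0$ has
cotype $2$, and hence so does $Z$.

\begin{coro}\label{continuum}
There are separable complex Banach spaces $F_q$, $2 \leq q < \infty$, no two of
which are isomorphic as real Banach spaces, such that the lattices
$\FBLC[F_q]$ are all lattice isometric.
\end{coro}

\begin{proof}
Let $F_q$ be the space provided by Theorem \ref{main} for $G_n = \ell^q_n$.
Since $\ell^q$ has cotype $q$ and $Z$ has cotype $2$, the space $F_q$ has
cotype $q$. It contains the spaces $\ell^q_n$ uniformly, and testing on their
unit vector bases shows that it has no smaller cotype. So the real isomorphism
class of $F_q$ determines $q$.
\end{proof}

Regarding real scalars, $L[E]$ is the free Banach lattice over the real space
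underlying $E$, with its norm changed by a factor of at most $2$
\cite[Section 3]{HT}. So the real free lattices over the spaces $F_q$ are
lattice isomorphic. The proof does not show that they are lattice isometric,
because (\ref{weak}) depends on the availability of complex phases.

\end{document}
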